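\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha^*}
\newcommand{\tal}{\widetilde\alpha^*}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Integral criteria for positive supersolutions]{Integral criteria for positive supersolutions of elliptic equations in exterior domains and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the existence of positive solutions of $-Q[u]\ge f(u,x)$ near infinity, where $Q$ is an arbitrary Isaacs operator, the $p$-Laplacian, or a degenerate fully nonlinear operator. We assume neither rotational invariance of $Q$ nor monotonicity of $f$ in $u$. In exterior domains, the pointwise hypotheses of Armstrong and Sirakov are replaced by sharp Dini conditions. In smooth cones the corresponding Dini criterion is false in general, even for the Laplacian, and we determine the criterion that replaces it.
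\end{abstract}
\maketitle

\section{Introduction}

We ask for which positive continuous functions $f$ the inequality
\begin{equation}\label{main}
-Q[u]\ge f(u,x)
\end{equation}
has a positive solution outside some ball, in $\R^n$ or in a cone, $n\ge2$. Here $Q$ is an elliptic operator, homogeneous of degree $p-1$. Armstrong and Sirakov \cite[Theorem 4.1]{AS} proved that there is no solution in an exterior domain when $f$ satisfies certain pointwise lower bounds near $u=0$ and $u=\infty$. Their bounds identify the critical powers, but are not necessary for nonexistence. Our aim is to find the exact borderline.

To describe the results, let $F$ be an Isaacs operator whose fundamental solution is homogeneous of degree $-\al<0$, and put $\sigma^*=1+2/\al$. According to \cite{AS}, the inequality $-F(D^2u)\ge g(u)$ has no positive solution tending to zero if $g(s)\ge cs^{\sigma^*}$ near zero. We show that, for any continuous $g>0$, such a solution exists in some exterior domain if and only if
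\begin{equation}\label{dini}
\int_0^1s^{-\sigma^*-1}g(s)\,ds<\infty .
\end{equation}
Our main result, Theorem~\ref{ext}, treats general $f(s,x)$ and all signs of the scaling exponents. For the operators considered here it contains \cite[Theorem 4.1]{AS}, and it comes with a converse. For $f=|x|^{-\gamma}g(s)$ it yields a criterion for every real $\gamma$, up to the size of $g$ in the scale invariant case $\gamma=p$.

One would expect the same answer in a cone, with one Dini condition at zero and one at infinity. We disprove this and give the correct statement in Theorem~\ref{cone}. For example, in a planar sector of opening $\vartheta<2\pi$, the inequality
\begin{equation}\label{sector}
-\Delta u\ge u^{1-2\vartheta/\pi}\big(\log(e+u)\big)^{-\theta}
\end{equation}
has a positive solution near infinity if and only if
\[
\theta>\max\{1,\ 2\vartheta/\pi-2\}.
\]
The Dini condition is $\theta>1$, so it gives the wrong answer when $\vartheta>3\pi/2$.

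Let us review the closest earlier work. Fully nonlinear inequalities with power nonlinearities were studied by Cutr\`\i{} and Leoni \cite{CL} and, for general Isaacs operators, in \cite{AS0}. Alarc\'on, Garc\'\i a-Meli\'an and Quaas \cite{AGQ} discovered the criterion \eqref{dini} for the Laplacian, and its analogues for $n=2$, for the $p$-Laplacian and for rotationally invariant fully nonlinear operators. For such operators we claim no novelty for Corollary~\ref{power}(i) below. Their proof is a reduction to radial functions, and so requires the symmetry. Kon'kov, Shishkov and Surnachev \cite{KS,KSS} obtained the criterion in $\R^n$ for divergence form operators with measurable coefficients, when $g$ is nondecreasing near zero. Jleli and Samet \cite{JS} recently obtained it for the fractional Laplacian in $\R^n$. In cones, the critical powers for the Laplacian are found in \cite{BL,KLM,KLMS}, general nonlinearities were treated under pointwise bounds in \cite[Theorem 5.1]{AS}, and fully nonlinear operators in \cite{ASS2,Le}. We know of no earlier necessary and sufficient condition on a general $g$ for Isaacs operators without symmetry, or in cones for any of our operators.

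Two ideas are borrowed. The first is the differential inequality for spherical minima \cite{CL,AGQ}; we replace spheres by level sets of a fundamental solution. The second is to measure the increase of $\inf u/\Psi$ from one scale to the next, $\Psi$ being a homogeneous solution \cite{AS}. The new ingredient in cones is the exact order of this increase, which is not linear in $g$, together with barriers that attain it. We do not treat variable coefficients or nonsmooth cones. Some structure beyond the abstract hypotheses of \cite{AS} is indispensable; see Remark~\ref{axioms}.

Section~\ref{s2} explains the argument in the simplest case. Section~\ref{s3} contains the tools. Exterior domains are studied in Section~\ref{s4} and cones in Section~\ref{s5}.

\section{A simple fully nonlinear inequality}\label{s2}

We first derive \eqref{dini}, using results proved in Section~\ref{s3}. Let $u>0$ satisfy $-F(D^2u)\ge g(u)$ and tend to zero at infinity. Let $\Phi$ be the fundamental solution and write $\sigma=\sigma^*$. By homogeneity, $|D\Phi|^2$ is comparable to $\Phi^{\sigma+1}$. Proposition~\ref{reduce} shows that $y(\tau):=\min_{\Phi=\tau}u$ is increasing and concave for small $\tau>0$, with
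\[
-y''\ge c\,\tau^{-\sigma-1}g(y).
\]
Concavity gives $1/\tau\ge y'/y$, and therefore
\[
-(y')^{-\sigma}y''\ge c\,y^{-\sigma-1}g(y)\,y'.
\]
The left side is integrable near $\tau=0$, since $y'$ is monotone and bounded below and $\sigma>1$. This is \eqref{dini}. Conversely, under \eqref{dini} we can solve $\psi''=Ms^{-\sigma-1}g$ with $\psi(0)=0$ and $\psi'(0)=1$. For large $M$, Lemma~\ref{chain} shows that $\psi^{-1}(\Phi)$ is a supersolution near infinity.

In this argument $g$ is only ever integrated with respect to the value of $u$. This is why narrow peaks of $g$ cause no difficulty.

\section{Preliminaries}\label{s3}

\subsection{Operators and supersolutions}
Throughout, $1<p<\infty$ and $Q[u]=|Du|^{p-2}F(D^2u,Du)$, where one of the following holds:
\begin{enumerate}
\item[(a)] $F=F(M)$ is an Isaacs operator, that is, uniformly elliptic and positively homogeneous of degree one;
\item[(b)] $F(M,q)=\operatorname{tr}M+(p-2)|q|^{-2}Mq\cdot q$, so that $Q=\Delta_p$.
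\end{enumerate}
Case (a) with $p=2$ gives the Isaacs operators themselves. In both cases
\[
\cM^-(M')\le F(M+M',q)-F(M,q)\le\cM^+(M'),
\]
where $\cM^\pm$ are the Pucci operators with constants $0<\lambda\le\Lambda$. We write $A\asymp B$ for $cB\le A\le CB$.

By a solution of \eqref{main}, or a \emph{supersolution}, we mean a lower semicontinuous $u$ with values in $(0,\infty]$, not constant on any open set, such that $-Q[\varphi](x_0)\ge f(u(x_0),x_0)$ whenever $\varphi\in C^2$ touches $u$ from below at $x_0$ and $D\varphi(x_0)\neq0$.

Since $f>0$, this includes the usual viscosity supersolutions. It also includes the lower semicontinuous representatives of positive weak supersolutions in case (b). Indeed, suppose the inequality fails for a $\varphi$ which touches strictly. For small $\ep$ we then have $-\Delta_p\varphi<f(u,x)$ on the part of $\{u<\varphi+\ep\}$ near $x_0$, and testing with $(\varphi+\ep-u)^+$ gives a contradiction. The solutions in our existence results are supersolutions in the usual viscosity or weak sense.

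Set $\xi_a(r)=r^{-a}$, $-\log r$, $-r^{-a}$ for $a>0$, $a=0$, $a<0$ respectively. Let $\omega$ be a smooth connected open subset of $S^{n-1}$ with $\overline\omega\ne S^{n-1}$, and let $\cC=\{r\theta:r>0,\ \theta\in\omega\}$. We use the following known facts.

\begin{prop}\label{profiles}
{\rm(i)} There are real numbers $\al,\tal$ and positive $1$-homogeneous functions $N,\widetilde N\in C^1(\R^n\setminus\{0\})$ such that $\Phi=\xi_{\al}(N)$ and $\tPhi=-\xi_{\tal}(\widetilde N)$ solve $F=0$ in $\R^n\setminus\{0\}$.

{\rm(ii)} There are $\beta^-<0<\beta^+$ and positive solutions $\Psi^\pm\in C^1(\overline\cC\setminus\{0\})$ of $F=0$ in $\cC$, homogeneous of degree $-\beta^\pm$, which vanish on $\partial\cC\setminus\{0\}$ and have nonzero gradient there.
\end{prop}

In case (a), existence is proved in \cite{ASS1,ASS2}, and the regularity follows from \cite{CC,SS} and Hopf's lemma. In case (b), $N=\widetilde N=|x|$ and $\al=\tal=(n-p)/(p-1)$; for (ii) see \cite{To,PV}. We normalize so that $N,\widetilde N\le|x|$.

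A \emph{profile} $W$ is a positive multiple of one of these four functions, and its \emph{exponent} $a$ is the corresponding number $\al,\tal,\beta^\pm$. By Euler's identity and compactness,
\[
|DW|\asymp|x|^{-a-1}.
\]
In case (b) the equation is therefore nondegenerate along $W$, and Schauder estimates give $W\in C^2$ with $|D^2W|\le C|DW|/|x|$. For a large constant $L$, put $\cL^\pm v=\cM^\pm(D^2v)\pm L|Dv|/|x|$.

\begin{lem}\label{chain}
Let $W$ be a profile, let $v$ and $\psi$ be $C^2$ with $\psi'>0$ and $\psi''\ge0$, and put $w=\psi^{-1}(W+v)$. Suppose $q:=D(W+v)\ne0$. Below, $\psi'$ and $\psi''$ are evaluated at $w$.
\begin{enumerate}
\item[(i)] If $w$ touches a supersolution $u$ from below at $x_0$, then at $x_0$
\[
f(u,x_0)\le|q|^{p-2}(\psi')^{1-p}\Big(\Lambda\frac{\psi''}{(\psi')^2}|q|^2-\cL^-v\Big).
\]
\item[(ii)] In the viscosity sense,
\[
-Q[w]\ge|q|^{p-2}(\psi')^{1-p}\Big(\lambda\frac{\psi''}{(\psi')^2}|q|^2-\cL^+v\Big).
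\]
\end{enumerate}
\end{lem}

\begin{proof}
If $W\in C^2$, then $\psi'Dw=q$ and $\psi'D^2w=D^2W+D^2v-\psi''(\psi')^{-2}q\otimes q$. In case (b),
\[
|F(D^2W,q)|=|F(D^2W,q)-F(D^2W,DW)|\le C|D^2W|\,|Dv|/|DW|\le L|Dv|/|x|,
\]
and both claims follow from ellipticity.

Consider case (a). If $\varphi$ touches $w$ from below, then $\psi(\varphi)-v$ touches $W$ from below, and the same computation gives (ii). For (i), let $U=\psi(\min\{u,u(x_0)+\eta\})$ with $\eta>0$ small. Near $x_0$, at points where $u<u(x_0)+\eta$, every subjet $(q',X)$ of $U$ with $q'\neq0$ satisfies
\begin{equation}\label{jet}
f(u,x)\le|q'|^{p-2}\psi'(u)^{1-p}\big(\Lambda\psi''(u)\psi'(u)^{-2}|q'|^2-F(X)\big).
\end{equation}
Minimize $U(x)-v(x)-W(y)+j|x-y|^2+|x-x_0|^4$ near $(x_0,x_0)$. The minimum points satisfy $x_j,y_j\to x_0$ and $U(x_j)\to U(x_0)$. The theorem on sums \cite[Theorem 3.2]{CIL} gives limiting subjets $(q_j,X_j)$ of $U$ at $x_j$ and matrices $Y_j$ with
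\[
F(Y_j)\ge0,\qquad X_j\ge Y_j+D^2v(x_0)-o(1),\qquad q_j=DW(y_j)+Dv(x_j)+o(1).
\]
Thus $F(X_j)\ge\cM^-(D^2v(x_0))-o(1)$, and $q_j\to q$ because $W\in C^1$. Passing to the limit in \eqref{jet} gives (i).
\end{proof}

When $v$ is constant, the lemma also applies to translates of profiles.

\begin{cor}\label{nomin}
If $u$ is a supersolution and $W$ is a translate of a profile, then neither $u-W$ nor $u$ has a local minimum.
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{chain}(i) with $\psi(s)=s$ and $v$ constant. It lets us compare $u$ with $W+\mathrm{const}$. If $u$ has a local minimum at $x_0$, choose $x_1$ very close to $x_0$ with $u(x_1)>u(x_0)$. Compare $u$ with $u(x_0)+\ep(\Phi(\cdot-x_1)-\tau)$ in a small shell which contains $x_0$ and lies between two level sets of $\Phi(\cdot-x_1)$, the outer one at level $\tau$. This gives $u(x_0)>u(x_0)$.
\end{proof}

\subsection{Minima on level sets}

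\begin{lem}\label{level}
Let $W$ be a translate of $\Phi$ or $\tPhi$, and let $u$ be a supersolution in $\{W\in I\}$, where $I$ is an open interval in the range of $W$. Then $y(\tau)=\min_{W=\tau}u$ is finite. If it is strictly increasing, then it is concave and
\begin{equation}\label{ode}
-(y')^{p-2}y''\ge\Lambda^{-1}\min_{W(x)=\tau}\frac{f(y(\tau),x)}{|DW(x)|^p}\qquad\text{for a.e. }\tau\in I.
\end{equation}
\end{lem}

\begin{proof}
If $y(\tau)=\infty$, comparison with $k(W-\tau')$ for all $k>0$ makes $u$ infinite in $\{\tau'<W<\tau\}$, which is excluded. Concavity follows by comparison with $kW+\mathrm{const}$ in shells. In particular $y'>0$. Let $\tau_1$ be a point of twice differentiability, and let $\phi$ be the second order Taylor polynomial of $y$ at $\tau_1$ minus $\ep(\tau-\tau_1)^2$. Then $\phi(W)$ touches $u$ from below at a point of $\{W=\tau_1\}$. Apply Lemma~\ref{chain}(i) with $\psi=\phi^{-1}$ and $v=0$, and let $\ep\to0$.
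\end{proof}

Below, inequalities involving $y''$ are integrated using only that a monotone function varies at least by the integral of the absolute value of its derivative.

\begin{prop}\label{reduce}
Let $f$ be positive and continuous, and let $u$ solve \eqref{main} in an exterior domain. Then for $W=\tPhi$, or for $W=\Phi$ with $\al>0$, the function $y(\tau)=\min_{W=\tau}u$ is strictly increasing, concave and satisfies \eqref{ode} on the interval of values that $W$ takes near infinity.

Conversely, if a positive, strictly increasing, concave $y$ satisfies \eqref{ode} on such an interval with $\lambda^{-1}\max$ in place of $\Lambda^{-1}\min$, then $y(W)$ solves \eqref{main} near infinity.
\end{prop}

\begin{proof}
Let $m(r)=\min_{N=r}u$ and $\widetilde m(r)=\min_{\widetilde N=r}u$. By Corollary~\ref{nomin}, $m(r_2)>\min\{m(r_1),m(r_3)\}$ for $r_1<r_2<r_3$. Hence $m$ is either strictly increasing or eventually strictly decreasing, and the same holds for $\widetilde m$. Both tend to $\ell=\liminf_{|x|\to\infty}u$.

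If $\widetilde m$ increases, take $W=\tPhi$. Otherwise $u>\ell$ near infinity, so $m$ eventually decreases, and we take $W=\Phi$. In either case Lemma~\ref{level} applies. In the second case $\al>0$, since no positive, strictly increasing, concave function exists on an interval $(-\infty,\tau_0)$.

For the converse, let $A(\tau)$ be the continuous right side of the assumed inequality. Given $\tau_1$, define $\phi$ near $\tau_1$ by $\phi(\tau_1)=y(\tau_1)$ and $(\phi')^{p-1}=y'(\tau_1+)^{p-1}-(p-1)\int_{\tau_1}^\tau A$. Then $\phi\ge y$. A function touching $y(W)$ from below on $\{W=\tau_1\}$ therefore touches $\phi(W)$, and Lemma~\ref{chain}(ii) applies. In case (b), $W$ is radial and the inequality for $y$ also gives the weak formulation directly.
\end{proof}

\section{The Liouville theorems}\label{s4}

\subsection{Statement of the main result}
Let $f:(0,\infty)\times\{|x|\ge r_0\}\to(0,\infty)$ be continuous. Let $\cA$ be the set containing $\al$ if $\al>0$, and $\tal$ if $\tal\le0$. Thus $\cA$ lists the exponents of those fundamental solutions which are positive near infinity; it may be empty. For $a\in\cA$ put $s_a=0$ if $a>0$, and $s_a=\infty$ if $a\le0$. Define
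\[
H(s,R)=\inf_{|x|\ge R}|x|^pf(s,x)
\]
and, for $K>0$ and $s$ near $s_a$,
\[
h_{a,K}(s)=s^{-p}H(s,Ks^{-1/a})\quad(a\ne0),\qquad h_{0,K}(s)=H(s,e^{Ks}).
\]
Our hypotheses are the following.
\begin{enumerate}
\item[(F1)] $\liminf_{|x|\to\infty}|x|^p\min_{s\in J}f(s,x)>0$ for each compact $J\subset(0,\infty)$.
\item[(F2)] For each $a\in\cA$ and $K>0$, the function $h_{a,K}$ is not integrable near $s_a$.
\item[(F3)] For each nonzero $a\in\cA$, either
\begin{equation}\label{alt1}
\lim_{K\to\infty}\ \limsup_{s\to s_a}\int_s^{2s}h_{a,K}=\infty,
\end{equation}
or there are $c,\ep>0$ such that
\begin{equation}\label{alt2}
H(s,KR)\ge cK^\ep H(s,R)\quad\text{for }K\ge1,\ R\ge r_0,\ s\text{ near }s_a.
\end{equation}
\end{enumerate}

\begin{thm}\label{ext}
{\rm(i)} Under {\rm(F1)--(F3)}, inequality \eqref{main} has no positive solution in any exterior domain.

{\rm(ii)} Suppose $|x|^pf(s,x)\le C|z|^pf(s,z)$ whenever $|z|\ge|x|/2$. If {\rm(F2)} fails, then \eqref{main} has a positive solution in some exterior domain.
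\end{thm}

Let us compare this with \cite[Theorem 4.1]{AS}. Hypothesis (f2) there asks that the limit in (F1) be infinite. For $a\ne0$, hypotheses (f3) and (f4) there imply that $\liminf_{s\to s_a}s\,h_{a,K}(s)$ is positive for each $K$ and tends to infinity with $K$. For $a=0$, (f4) implies $h_{0,K}(s)\ge c_Ks^{p-1}$. So these hypotheses imply (F1), (F2) and \eqref{alt1}. Condition (F3) cannot be deleted: for $f=\mu|x|^{-p}s^{p-1}$ with $\mu$ small, a power of a positive fundamental solution with $a\ne0$ is a supersolution.

The next statement makes no assumption on the dependence of $f$ on $s$.

\begin{cor}\label{iff}
Suppose that, for some $\ep>0$, we have $|x|^{p-\ep}f(s,x)\le C|z|^{p-\ep}f(s,z)$ whenever $|z|\ge|x|/2$. Then \eqref{main} has a positive solution in some exterior domain if and only if
\[
\int^\infty r^{(a+1)(p-1)}f\big(k|\xi_a(r)|,re_1\big)\,dr<\infty\quad\text{for some }a\in\cA,\ k>0 .
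\]
\end{cor}

\begin{proof}
Here $H(s,R)\asymp R^pf(s,Re_1)$. Thus (F1), \eqref{alt2} and the assumption of Theorem~\ref{ext}(ii) hold. Substitute $s=k|\xi_a(r)|$ in (F2).
\end{proof}

\begin{cor}\label{power}
Let $g:(0,\infty)\to(0,\infty)$ be continuous, and consider $-Q[u]\ge|x|^{-\gamma}g(u)$ in exterior domains. For $a\neq0$ put $\sigma(a)=p-1+(p-\gamma)/a$.
\begin{enumerate}
\item[(i)] If $\gamma<p$, a positive solution exists if and only if one of the following holds:
\begin{itemize}
\item $\al>0$ and $\int_0^1s^{-\sigma(\al)-1}g(s)\,ds<\infty$;
\item $\tal=0$ and $\int_1^\infty e^{bs}g(s)\,ds<\infty$ for some $b>0$;
\item $\tal<0$ and $\int_1^\infty s^{-\sigma(\tal)-1}g(s)\,ds<\infty$.
\end{itemize}
\item[(ii)] If $\gamma>p$, a positive solution exists if and only if $\al>0$ or $\gamma>p+(p-1)\tal$.
\item[(iii)] If $\gamma=p$, a positive solution exists with $\mu g$ in place of $g$, for some $\mu>0$, if and only if either $\limsup_{s\to s_a}s^{-p}\int_s^{2s}g<\infty$ for some nonzero $a\in\cA$, or $\tal=0$ and $\int_1^\infty g<\infty$.
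\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is a case of Corollary~\ref{iff}.

In (ii), let $0<\eta<(\gamma-p)/(p-1)$. Take $u=1+N^{-\eta}$ if $\eta<\al$, or $u=1-\widetilde N^{-\eta}$ if $\eta>\tal$. Lemma~\ref{chain}(ii) gives $-Q[u]\ge c|x|^{-p-\eta(p-1)}$, so $u$ is a solution near infinity. Conversely, suppose a solution exists and $\al\le0<\tal$. Proposition~\ref{reduce} applies with $W=\tPhi$, and $y$ has a finite positive limit as $\tau\uparrow0$. By \eqref{ode}, $|\tau|^{-p+(\gamma-p)/\tal}$ is integrable near $0$. That is, $\gamma>p+(p-1)\tal$.

In (iii), necessity follows from Theorem~\ref{ext}(i), and sufficiency for $a=0$ from Theorem~\ref{ext}(ii). For $a\ne0$, solve $\psi''/\psi'=s^{-p}g$ with $\psi'>0$, and with $\psi(0)=0$ if $a>0$, or $\psi(1)=0$ if $a<0$. Near $s_a$ we have $\psi'(s/2)\ge c\psi'(s)$, hence $\psi\ge cs\psi'$. If $W$ is the fundamental solution with exponent $a$, then $u=\psi^{-1}(W)$ satisfies $-Q[u]\ge c\psi''(\psi')^{-p-1}\psi^p|x|^{-p}\ge c|x|^{-p}g(u)$.
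\end{proof}

\begin{remark}\label{axioms}
The theorem of \cite{AS} is stated under abstract hypotheses (H1)--(H5). These do not suffice for the Dini criterion. For $n\ge3$, the operator $Q_0[u]=|x|^{p-2}|\Delta u|^{p-2}\Delta u$ inherits (H1)--(H5) from the Laplacian away from the origin, with $\al=\tal=n-2$. The inequality $-Q_0[u]\ge g(u)$ reads $-\Delta u\ge|x|^{(2-p)/(p-1)}g(u)^{1/(p-1)}$. Let $g(s)=s^{p-1+p/(n-2)}|\log s|^{-\theta}$ near zero. By Corollary~\ref{power}(i) for the Laplacian, solutions exist exactly when $\theta>p-1$, whereas the Dini condition for $Q_0$ is $\theta>1$.
\end{remark}

\subsection{Proof of Theorem~\ref{ext}}
Suppose that (F1)--(F3) hold and that $u$ is a solution. Take $W$ and $y$ from Proposition~\ref{reduce}, and let $a$ be the exponent of $W$. By \emph{the end} we mean the limit of $\tau=W(x)$ as $|x|\to\infty$. Since $N,\widetilde N\le|x|$, \eqref{ode} gives
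\begin{equation}\label{ode2}
-(y')^{p-2}y''\ge\begin{cases}c|\tau|^{-p}H(y,|\tau|^{-1/a}),&a\ne0,\\ cH(y,e^\tau),&a=0.\end{cases}
\end{equation}

\emph{Step 1: $a\in\cA$, and $y\to s_a$ at the end.}
Suppose $y$ has a finite positive limit. Then $H\ge c$ in \eqref{ode2} near the end, by (F1). If $W=\tPhi$ and $a\ge0$, the right side is not integrable as $\tau$ increases to the end, which contradicts $y'>0$. In the remaining cases $\tau>0$ and $a\ne0$. Integration over $(\tau,2\tau)$ gives $y'\ge c/\tau$, which contradicts the boundedness of $y$.

Hence $y\to0$ if $W=\Phi$, and $y\to\infty$ if $W=\tPhi$. In the latter case concavity forces the end to be $+\infty$, so $\tal\le0$.

\emph{Step 2: $a=0$.}
By concavity, $\tau\ge Ky(\tau)$ for some $K>0$ and all large $\tau$. Multiplying \eqref{ode2} by $y'$ gives $-((y')^p)'\ge c\,h_{0,K}(y)y'$. So $h_{0,K}$ is integrable near infinity, contrary to (F2).

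\emph{Step 3: $a\ne0$.}
Put $P=y'$, $k=y/\tau$ and $K(\tau)=k^{1/a}$, so that $\tau^{-1/a}=K(\tau)y^{-1/a}$. By concavity and Step 1, near the end we have $P\le2k$ and $K(\tau)\ge K_0>0$. Moreover, $P$ and $k$ have a common limit in $[0,\infty]$. From \eqref{ode2},
\begin{equation}\label{key}
-P'\ge c\,\tau^{-p}P^{1-p}\,y^ph_{a,K(\tau)}(y)\,y'\ge c\,k\,h_{a,K(\tau)}(y)\,y'.
\end{equation}
If the common limit is positive and finite, integration shows that $h_{a,K_0}$ is integrable near $s_a$, contrary to (F2). Hence $K(\tau)\to\infty$.

Assume \eqref{alt2}. We may take $\ep<|a|$. Then \eqref{key} gives
\[
-P'\ge c\,k^{1+\ep/a}h_{a,K_0}(y)y'\ge c\,P^{1+\ep/a}h_{a,K_0}(y)y'.
\]
The function $P^{-\ep/a}$ is monotone and tends to zero at the end. So $h_{a,K_0}$ is again integrable, a contradiction.

Assume \eqref{alt1}. The function $z=y-\tau P$ is nondecreasing, and $|z|\le y$ near the end. For each fixed $K$, \eqref{key} gives $z'\ge c\,y\,h_{a,K}(y)y'$ near the end, with $c$ independent of $K$. Integrating over $\{s\le y\le2s\}$ yields $c\int_s^{2s}h_{a,K}\le3$ for $s$ near $s_a$. This contradicts \eqref{alt1} and proves (i).

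\emph{Step 4: proof of {\rm(ii)}.}
Let $h_{a,K}$ be integrable near $s_a$, and let $W$ be the fundamental solution with exponent $a$. Since $H(s,R)\asymp R^pf(s,Re_1)$, the function $h_{a,K}$ is comparable to a continuous function $h$. Given $M$, solve $\psi''=Mh$ in a neighborhood of $s_a$, and put $u=\psi^{-1}(W)$.

If $a\ne0$, shrinking the neighborhood allows us to arrange $1\le\psi'\le2$ and $s\le\psi(s)\le2s$. Then $|x|\asymp u^{-1/a}$, and by Lemma~\ref{chain}(ii),
\[
-Q[u]\ge cMh(u)u^p|x|^{-p}\ge cMf(u,x),
\]
with $c$ independent of $M$. If $a=0$, we arrange $K/4\le\psi'\le K/2$. Then $|x|\le e^{Ku}$ near infinity, and $-Q[u]\ge cMh(u)|x|^{-p}\ge cMf(u,x)$. In both cases it remains to take $M$ large. \qed

\section{Cone-like domains}\label{s5}

Let $\gamma<p$, let $g:(0,\infty)\to(0,\infty)$ be continuous, and consider
\begin{equation}\label{coneq}
-Q[u]\ge|x|^{-\gamma}g(u)\quad\text{in }\cC\setminus\overline B_{r_0}.
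\end{equation}
No boundary condition is imposed. Set $\sigma^\pm=p-1+(p-\gamma)/\beta^\pm$ and $\kappa=-\sigma^--1$, and define
\[
\Theta(d)=\begin{cases}d,&\kappa<1,\\ d\log(e+1/d),&\kappa=1,\\ d^{1/\kappa},&\kappa>1.\end{cases}
\]

\begin{thm}\label{cone}
Inequality \eqref{coneq} has a positive solution for some $r_0$ if and only if at least one of the following holds:
\begin{gather}
\int_0^1s^{-\sigma^+-1}g(s)\,ds<\infty,\label{c0}\\
\sum_{l\ge0}\Theta\Big(2^{l\kappa}\int_{2^l}^{2^{l+1}}g(s)\,ds\Big)<\infty.\label{cinf}
\end{gather}
\end{thm}

If $\sigma^->-2$, then \eqref{cinf} is the Dini condition $\int_1^\infty s^{-\sigma^--1}g<\infty$. If $\sigma^-\le-2$, it is strictly stronger. For the Laplacian in a sector of opening $\vartheta$, with $\gamma=0$, we have $\beta^\pm=\pm\pi/\vartheta$ and $\kappa=2\vartheta/\pi-2$, which gives the claim about \eqref{sector}.

\subsection{The gain at one scale}
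Let $E=\cC\cap\{1/2<|x|<2\}$. Fix $x_*\in\omega$ and a small closed ball $B\subset E$ centered at $x_*$, and normalize so that $\Psi^\pm\ge2$ on $B$. Let $\Psi$ denote either of $\Psi^\pm$. Inequalities on the boundary of $\cC$ are understood as lower limits.

We use Hopf's lemma in the following form. Let $u$ be a supersolution in $E$, and let $z=u$ or $z=u-\Psi$. For each fixed ball $B'\subset E$ and $0<\mu\le1$,
\begin{equation}\label{hopf}
z\ge0\text{ in }E,\quad z\ge\mu\text{ on }B'\quad\Longrightarrow\quad z\ge c\mu\Psi\text{ on }\omega.
\end{equation}
Indeed, by the definition and Lemma~\ref{chain}(i), $z$ cannot be touched from below by $v\in C^2$ with $\cL^-v>0$ and $0<|Dv|<\inf_E|D\Psi|$. The usual radial exponential barriers, multiplied by $c\mu$, have these properties. Applying them along chains of balls, ending in an interior tangent ball for points near $\partial\cC$, gives $z\ge c\mu\operatorname{dist}(\cdot,\partial\cC)$ on $\omega$. For $z=u$, homogeneity removes the restriction $\mu\le1$.

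\begin{lem}\label{gain}
Let $h$ be positive and continuous on $(0,\infty)$. If $u\ge\Psi$ and $-Q[u]\ge h(u)$ in $E$, then
\[
u\ge(1+c\cE)\Psi\ \text{ on }\omega,\qquad\text{where}\quad \cE=\int_0^1\min\Big\{1,\int_\theta^1h\Big\}\,d\theta,
\]
and $c>0$ does not depend on $u$ or $h$.
\end{lem}

\begin{proof}
Choose a smooth function $\chi$ on $\overline\omega$ without critical points and with $|\chi|\le1$, for instance a multiple of a stereographic coordinate. Then $\zeta=2+\chi(x/|x|)-3(\log_2|x|)^2$ has no critical point in $\overline E$. For $M$ large and then $\ep_0$ small, $V=\ep_0(e^{M\zeta}-1)$ satisfies $\cL^-V\ge0$ and $V\le1$ in $E$. Also $V\le0$ for $|x|\in\{1/2,2\}$, and $V\ge c$ on a ball $B'\subset B$.

Let $h_1$ be continuous, with $0\le h_1\le h$, $h_1=h$ on $(0,1]$ and $h_1=0$ on $[2,\infty)$. For small $\eta>0$ set
\[
G(s)=\int_s^\infty h_1,\qquad\psi(s)=s-\eta\int_0^s(1-e^{-G}),\qquad\delta=\eta\int_0^2(1-e^{-G}).
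\]
Then $\frac12\le\psi'\le1$, $0\le\psi''\le\eta h$ and $\eta\cE/2\le\delta\le2\eta$. Moreover $\psi(s)\ge\max\{0,s-\delta\}$, and $\psi(s)=s-\delta$ for $s\ge2$.

We claim that $\psi(u)\ge\Psi+\delta(V-1)$ in $E$. On the lateral boundary this follows from $\psi\ge0$ and $V\le1$. On the two spherical parts it follows from $\psi(u)\ge\Psi-\delta$ and $V\le0$. If the claim fails, the difference has an interior minimum. For small $\eta$ we have $|D(\Psi+\delta V)|\asymp1$, so Lemma~\ref{chain}(i) gives $h(u)\le C\eta h(u)$ there. This is absurd for small $\eta$.

On $B'$ we have $u\ge2$, so the claim reads $u\ge\Psi+\delta V\ge\Psi+c\delta$. Now apply \eqref{hopf}.
\end{proof}

\subsection{Behavior of supersolutions at infinity}
Let $u$ solve \eqref{coneq}. From now on $r$ is large, and constants may depend on $u$. Define
\[
\rho^\pm(r)=\inf_{r\omega}\frac u{\Psi^\pm},\qquad m(r)=\rho^+(r)r^{-\beta^+}\asymp\rho^-(r)r^{-\beta^-}.
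\]
These are positive by \eqref{hopf}. Fix a large $r_1$ and let $M_1=\max_{|x|=r_1}\Psi^-$. By Corollary~\ref{nomin}, $u\ge k(\Psi^--M_1)$ for $r_1<|x|<r$ whenever $0<k<\rho^-(r)$. Since $u$ is finite on a dense set, $\rho^-$ is bounded for large $r$. Comparison also gives
\begin{equation}\label{between}
u\ge\min\{\rho^\pm(r),\rho^\pm(r')\}\,\Psi^\pm\quad\text{for }r\le|x|\le r'.
\end{equation}
Hence $\rho^-$ is eventually monotone. Since $\Psi^+$ vanishes at infinity, comparison shows that $\rho^+$ is nondecreasing.

It follows that $\rho^+(r')\ge\rho^+(r)$ and $\rho^-(r')\le C\rho^-(r)$ for $r'\geq r$. Thus $m(r')\asymp m(r)$ for $r\le r'\le2r$. By \eqref{between} and \eqref{hopf},
\begin{equation}\label{ball}
\min_{rD}u\asymp m(r)\quad\text{for each fixed compact }D\subset B\text{ with nonempty interior}.
\end{equation}

The gain in Lemma~\ref{gain} is bounded however large $h$ is. The next lemma controls the values of $u$ near which $g$ is large.

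\begin{lem}\label{spread}
Either $m(r)\to0$ or $m(r)\to\infty$. Moreover, there is $C_1$ with the following property. If $R$ is large, $s>0$,
\[
R^{p-\gamma}s^{-p}\int_s^{2s}g\ge C_1,
\]
and $m(r)\ge C_1s$ for some $r\ge R$, then $m(r)\ge s/C_1$ for all $r\ge R$.
\end{lem}

\begin{proof}
Let $D_i=\{N(\cdot-x_*)\le i\varrho\}$, with $\varrho$ so small that $D_4\subset B$. Put $\tau_i=\xi_{\al}(i\varrho)$, so that $\tau_3<\tau_2<\tau_1$, and
\[
y(\tau)=\min\{u(rx):\Phi(x-x_*)=\tau\}.
\]
Since $u$ has no local minimum, $y$ is strictly increasing and $y(\tau_i)=\min_{rD_i}u\asymp m(r)$. By Lemma~\ref{level}, $y$ is concave and
\begin{equation}\label{loc}
-(y')^{p-2}y''\ge c\,r^{p-\gamma}g(y)\quad\text{on }(\tau_3,\tau_1).
\end{equation}
Suppose $m(r)$ stays in a compact subset of $(0,\infty)$ along a sequence $r\to\infty$. Then \eqref{loc} forces $y'\to\infty$ uniformly on $(\tau_3,\tau_2)$, while $y$ stays bounded. This is impossible. Since $m(r')\asymp m(r)$ for $r\le r'\le2r$, the first claim follows.

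For the second, we select a level as in the rising sun lemma. Let $A=(4s)^{-1}\int_s^{2s}g$, and let $s^*$ maximize $t\mapsto\int_0^tg\mathbf 1_{[s,2s]}-At$ on $[0,2s]$. The maximum is positive, so $s<s^*\le2s$. By maximality,
\[
\int_t^{s^*}g\ge A(s^*-t)\quad\text{for }0<t\le s^*.
\]
Suppose that $r\ge R$ and $y(\tau_1)\ge s^*>y(\tau_2)$. Multiplying \eqref{loc} by $y'$ and integrating up to $\tau_1$, we get $(y')^p\ge cC_1s^{p-1}(s^*-y)$ on $(\tau_3,\tau_2)$. Since $y>0$,
\[
\tau_2-\tau_3\le\int_0^{s^*}\big(cC_1s^{p-1}(s^*-t)\big)^{-1/p}dt\le CC_1^{-1/p},
\]
which is false for large $C_1$.

Thus $u\ge s^*$ on $rD_1$ implies $u\ge s^*$ on $rD_2$. The latter set contains $r'D_1$ whenever $|r'/r-1|<c$. So if $u\ge s^*$ on $rD_1$ for one $r\ge R$, the same holds for all $r\ge R$. Now use \eqref{ball}, enlarging $C_1$.
\end{proof}

\subsection{Proof of necessity in Theorem~\ref{cone}}
Take the sign $+$ if $m\to0$ and the sign $-$ if $m\to\infty$, and drop it from $\rho,\beta,\sigma,\Psi$. For large $j$ put
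\[
k_j=\min\{\rho(2^{j-1}),\rho(2^{j+1})\},\qquad t_j=k_j2^{-j\beta}\asymp m(2^j),\qquad K_j=k_j^{(p-\gamma)/\beta}.
\]
For either sign, $K_j$ is monotone and bounded below by a positive constant. Also $K_{j+1}\asymp K_j$, $t_{j+1}\asymp t_j$, and $2^{j(p-\gamma)}t_j^{-p}=K_jt_j^{-\sigma-1}$.

By \eqref{between}, Lemma~\ref{gain} applies to $u(2^jx)/t_j$ with $h(\theta)=c\,2^{j(p-\gamma)}t_j^{1-p}g(t_j\theta)$. It gives
\[
\frac{\rho(2^j)}{k_j}-1\ge c\,\cE_j,\qquad\cE_j:=\int_0^1\min\Big\{1,\ K_jt_j^{-\sigma-1}\int_{\theta t_j}^{t_j}g\Big\}\,d\theta .
\]
Since $\rho$ is monotone, $\rho(2^j)$ equals $k_{j+1}$ or $k_{j-1}$. Hence, for every $\ep>0$,
\[
K_j^{-\ep}\cE_j\le C\big(|K_{j+1}^{-\ep}-K_j^{-\ep}|+|K_j^{-\ep}-K_{j-1}^{-\ep}|\big),
\]
and the right side is summable.

Let $s$ range over the integer powers of $2$, and set
\[
d(s)=s^{-\sigma-1}\int_s^{2s}g,\qquad X_j(s)=K_j(s/t_j)^{\sigma+1}d(s)=2^{j(p-\gamma)}t_j^{-p}\int_s^{2s}g .
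\]
Splitting the integral $\cE_j$ into the ranges $s/2<\theta t_j<s$, we obtain
\begin{equation}\label{sum}
\sum_s S(s)<\infty,\qquad S(s):=\sum_{j:\ t_j\ge2s}K_j^{-\ep}\,\frac s{t_j}\,\min\{1,X_j(s)\}.
\end{equation}
Let $C_2\ge2$ be a power of $2$ such that $C_1t_j/C_2\le m(2^j)\le C_2t_j/C_1$ for all large $j$.

\emph{Case 1: $m\to0$.}
Take $\ep=1$. For small $s$, let $j$ be the last index with $t_j\ge C_2s$. Then $t_j\asymp s$ and $m(2^j)\ge C_1s$. Since $m\to0$, Lemma~\ref{spread} with $R=2^j$ gives $X_j(s)\le C$. The $j$th term of $S(s)$ is therefore at least $cd(s)$. So \eqref{sum} implies \eqref{c0}.

\emph{Case 2: $m\to\infty$.}
Take $\ep=1$, $1/2$ or $1/\kappa$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Then $\Theta(d)\le Cd^\ep$ for bounded $d$. For large $s$, let $j(s)$ be the last index with $t_j<s$, and put $K(s)=K_{j(s)}$. Then $t_{j(s)}\asymp s$, and $K(s)$ is monotone. For $R=2^{j(s/C_2)}$ we have $m(R)<s/C_1$. Since $m\to\infty$, Lemma~\ref{spread} gives
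\begin{equation}\label{bound}
K(s/C_2)\,d(s)\le C.
\end{equation}
In particular $d(s)$ is bounded.

If $K(2s)>2K(s/C_2)$, then \eqref{bound} gives
\[
\Theta(d(s))\le CK(s/C_2)^{-\ep}\le C\big|K(s/C_2)^{-\ep}-K(2s)^{-\ep}\big|.
\]
The sum over these $s$ is finite, by telescoping.

For every other large $s$ we show that $S(s)\ge c\,\Theta(d(s))$. By \eqref{sum}, this will prove \eqref{cinf}. Write $d=d(s)$, $X_j=X_j(s)=K_j(t_j/s)^\kappa d$ and $i=j(2s)+1$. All indices $j\ge i$ occur in $S(s)$. We have $t_i\asymp s$, $X_{j+1}\asymp X_j$, and $X_i\asymp K_id\le C$ by \eqref{bound}.
\begin{itemize}
\item If $\kappa<1$, the term $j=i$ is at least $cd$.
\item If $\kappa>1$, then $X_j\to\infty$. At the first $j\ge i$ with $X_j\ge1$ we have $X_j\le C$. The corresponding term is $K_j^{-1/\kappa}s/t_j=(d/X_j)^{1/\kappa}\ge cd^{1/\kappa}$.
\item If $\kappa=1$, then $X_j\le C$ for at least $c\log(e+1/(K_id))$ indices $j\ge i$. Each contributes at least $cK_j^{1/2}d\ge cK_i^{1/2}d$. Since $K_i\ge c$,
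\[
\log(e+1/d)\le\log\big(e+1/(K_id)\big)+\log(e+K_i)\le CK_i^{1/2}\log\big(e+1/(K_id)\big).
\]
Hence $S(s)\ge cd\log(e+1/d)$.
\end{itemize}
This completes the proof of necessity. \qed

\subsection{Proof of sufficiency in Theorem~\ref{cone}}
It is enough to solve $-Q[u]\ge c|x|^{-\gamma}g(u)$ for some $c>0$, because $u(\mu x)$ then satisfies the same inequality with $c\mu^{p-\gamma}$ in place of $c$.

Suppose first that \eqref{c0} holds, or that \eqref{cinf} holds and $\kappa\le0$. Take the sign $+$ or $-$ respectively, so that $\sigma+1\ge0$. Solve $\psi''=s^{-\sigma-1}g$ with $\psi=0$ and $\psi'=1$ at $s=0$, respectively at $s=1$. Put $u=\psi^{-1}(\Psi)$. For large $|x|$ we have $\psi'(u)\asymp1$ and $u\le C|x|^{-\beta}$. By Lemma~\ref{chain}(ii),
\[
-Q[u]\ge c\,g(u)\,u^{-\sigma-1}|x|^{-p(\beta+1)}\ge c\,|x|^{-\gamma}g(u).
\]

It remains to treat \eqref{cinf} with $\kappa>0$. We construct one barrier for each scale and take their minimum.

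\emph{Step 1: the thickness of the boundary layer.}
Let $d_l=2^{l\kappa}\int_{2^l}^{2^{l+1}}g$. By \eqref{cinf}, $d_l\to0$ and $G(s):=\int_s^\infty g$ is finite for $s>0$. For $j\ge0$ put
\[
T_j=2^j,\qquad Z_j(s)=\int_0^s\min\{1,T_j^\kappa G\},\qquad\eta_j=Z_j(T_j)/T_j.
\]
For $s\ge1$ we have $G(s)\le\sum_{2^{l+1}>s}2^{-l\kappa}d_l$. Hence
\[
\eta_j\le2^{-j}+\sum_{l\ge0}\min\{1,2^{l+1-j}\}\min\{1,2^{(j-l)\kappa}d_l\}.
\]
Splitting the sum at $i=0$ and where $2^{i\kappa}d=1$, we find
\[
\sum_{i\in\mathbb Z}\min\{1,2^{1-i}\}\min\{1,2^{i\kappa}d\}\le C\Theta(d)\quad\text{for bounded }d.
\]
Therefore $\sum\eta_j<\infty$. The sequence $\delta_j=\sum_i(3/4)^{|i-j|}\eta_i$ is then summable, with $\delta_j\ge\eta_j$ and $3/4\le\delta_{j+1}/\delta_j\le4/3$. For $\delta_jT_j<s\le T_j$ we have $T_j^\kappa G(s)<1$, since otherwise $Z_j(T_j)\ge s>\delta_jT_j$. Thus
\begin{equation}\label{Z}
Z_j''=-T_j^\kappa g\quad\text{on }(\delta_jT_j,T_j].
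\end{equation}

\emph{Step 2: the barriers.}
Let $t=t(x)=|x|^{-\beta^-}$, and now normalize $\Psi=\Psi^-$ so that $\Psi\le t/2$. Recall that $|D\Psi|\asymp t/|x|$. With $M$ and then $j_0$ to be chosen large, define for $j\ge j_0$
\begin{gather*}
\mu_j=2+M\sum_{j_0\le i<j}\delta_i,\qquad\psi_j(s)=\mu_js-Z_j(s)+M\delta_js^2/T_j,\\
v_j=\delta_jT_j\big(4+40(t/T_j)^3\big).
\end{gather*}
We require $M\sum_{j\ge j_0}\delta_j\le1/4$ and $44\delta_j<1/2$. Then $1\le\psi_j'\le3$ on $(0,T_j]$. In $\Omega_j=\cC\cap\{t\le T_j\}$ we have $4\delta_jT_j\le\Psi+v_j<T_j$. So $w_j=\psi_j^{-1}(\Psi+v_j)$ is defined near $\Omega_j$ and satisfies $\delta_jT_j<w_j<T_j$ in $\Omega_j$.

In $\Omega_j$,
\[
|Dv_j|\le C\delta_j\,t/|x|,\qquad\cL^+v_j\le C\delta_jT_j^{-1}(t/|x|)^2,
\]
with $C$ independent of $M$ and $j$. For large $j_0$ we thus have $|D(\Psi+v_j)|\asymp t/|x|$. By \eqref{Z}, $\psi_j''(w_j)=T_j^\kappa g(w_j)+2M\delta_j/T_j$. We fix $M$ so that the last term absorbs $\cL^+v_j$ in Lemma~\ref{chain}(ii). Since $\kappa>0$ and $t^{\kappa+p}=|x|^{p-\gamma}$, we obtain
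\[
-Q[w_j]\ge c\,T_j^\kappa(t/|x|)^pg(w_j)\ge c\,|x|^{-\gamma}g(w_j)\quad\text{in }\Omega_j,
\]
with $c$ independent of $j$.

\emph{Step 3: gluing.}
We claim that $w_{j+1}<w_j$ on $\cC\cap\{t=T_j\}$. There $v_j=44\delta_jT_j$ and $v_{j+1}=9\delta_{j+1}T_{j+1}\le27\delta_jT_j$. For $s\le T_j$,
\[
\psi_{j+1}(s)-\psi_j(s)\ge M\delta_js-Z_{j+1}(s)-M\delta_js^2/T_j\ge-\delta_{j+1}T_{j+1}\ge-3\delta_jT_j.
\]
Hence $\psi_{j+1}(w_j)\ge\Psi+41\delta_jT_j>\Psi+v_{j+1}$, which proves the claim.

Define $u(x)=\min\{w_j(x):j\ge j_0,\ x\in\Omega_j\}$. Since $w_j>\delta_jT_j\to\infty$, only finitely many indices matter locally. By the claim, $w_j$ does not realize the minimum near $\{t=T_j\}$. So near each point of $\cC$, $u$ is the minimum of finitely many positive $C^1$ supersolutions with nonvanishing gradient, which are $C^2$ in case (b). It is therefore a viscosity supersolution, and in case (b) also a weak one. \qed

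\end{document}
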